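\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOp}{\mathrm{FO}^+}
\newcommand{\FOarb}{\mathrm{FO}^+[\mathrm{Arb}]}
\newcommand{\FOt}{\mathrm{FO}^2[<]}
\newcommand{\FOts}{\mathrm{FO}^2[<,+1]}
\newcommand{\FOtp}{\mathrm{FO}^{2+}[<]}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\cl}[1]{#1^\uparrow}
\newcommand{\ran}{\mathit{ran}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\val}{\mathit{val}}
\newcommand{\code}{\mathit{code}}
\newcommand{\start}{\mathit{start}}
\newcommand{\bin}[1]{#1^{\mathrm{bin}}}
\newcommand{\Ent}{\mathbf H}
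\newcommand{\Inf}{\mathbf I}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Positive First-order Logic and\\ Monotone Circuits on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We measure the failure of Lyndon's positivity theorem on finite words. We give a monotone language over a single monadic predicate that is definable in $\FOts$ but not in positive first-order logic, even with arbitrary numerical predicates. Its monotone circuits of depth $d$ have size $2^{\Omega(n^{1/(d-1)})}$, and no monotone regular language needs a larger exponent. The successor is necessary: every monotone language of $\FOt$ has a positive two-variable definition, as conjectured by Kuperberg and Moreau. Finally, over a single predicate, no algorithm separates the regular languages definable in positive first-order logic from those that meet the above lower bound.
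\end{abstract}

\section{Introduction}

By Lyndon's theorem \cite{Lyndon}, a first-order sentence that stays true when a predicate grows can be rewritten so that this predicate is never negated. The theorem does not survive the restriction to finite structures \cite{AG,Stol}. Kuperberg \cite{Kup21,Kup23} proved that it already fails on finite words: some monotone FO-definable language has no definition in $\FOp$, the fragment where letter predicates occur only positively. He also proved that $\FOp$-definability of regular languages is undecidable.

His counter-example is $K=(\cl a\cl b\cl c)^*+A^*\top A^*$, where $A=\mathcal P(\{a,b,c\})$ and $\top=\{a,b,c\}$. It has a positive definition as soon as formulas may test positions modulo $3$. In his undecidability proof, the alphabet grows with the simulated machine. This raises three questions.
\begin{itemize}
\item Can a richer signature repair Lyndon's theorem for regular languages? If not, what is the exact cost of forbidding negation?
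\item How simple can a counter-example be?
\item Does undecidability persist on a fixed alphabet, and in richer signatures?
\end{itemize}

\subsection*{Contributions}

We build a monotone language on the alphabet $\{0,1\}$, definable with two variables, order and successor, that has no positive definition whatever numerical predicates are added (Theorem~\ref{thm:ce}). More precisely, its monotone circuits of depth $d$ on words of length $n$ have size at least $2^{cn^{1/(d-1)}}$, where $c>0$ does not depend on $d$. We call such languages \emph{maximally hard}, because size $O(n)\cdot2^{O(n^{1/(d-1)})}$ suffices for every monotone regular language.

We then prove that Lyndon's theorem holds for two-variable logic without successor (Theorem~\ref{thm:two}). Kuperberg and Moreau \cite[Conj.~43]{KM} conjectured that every monotone two-variable language has a positive two-variable definition. Their conjecture is thus true for $\FOt$ and false for $\FOts$. It also follows that membership in positive $\FOt$ is decidable.

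Lastly, we show that on the alphabet $\{0,1\}$, the $\FOp$-definable languages are recursively inseparable from the maximally hard FO-definable ones (Theorem~\ref{thm:undec}). So $\FOp$-definability is undecidable on every alphabet with two comparable letters. The same holds for membership of a regular language in monotone $\AC$, although membership in $\AC$ is decidable \cite{BCST}.

\subsection*{Related works}

\noindent\textbf{Fragments of positive logic}

Iosti, Kuperberg and Moreau \cite{KM,IKM} adapted $K$ to a single predicate, and separately to two-variable logic with a ``between'' predicate. They showed that monotone languages of $\FOt$ are definable in $\FOp$, by formulas that may use more than two variables. They also separated the monotone and positive versions of the alternation-free fragment of two-variable logic.
\medskip

\noindent\textbf{Monotone complexity}

Monotone functions in $\AC$ but not in monotone $\AC$ were found by Okol'nishnikova \cite{Oko} and by Ajtai and Gurevich \cite{AG}. The closest result to Theorem~\ref{thm:ce} is due to Chen, Oliveira and Servedio \cite{COS}. They give a monotone function of $n\log n$ bits in depth-$3$ $\AC$ whose monotone circuits of constant depth $d$ have size $2^{\Omega(n^{1/d})}$. Their bound also covers majority gates, which ours does not. Their function adds an unbounded number of integers, whereas we use one fixed regular language and reach the exponent $1/(d-1)$. Quasi-polynomial separations of $\AC$ from monotone formulas and circuits of unrestricted depth appear in \cite{CO,CGRSS}. Regular languages cannot witness those, by Lemma~\ref{lem:upper}.
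\medskip

\noindent\textbf{Techniques}

Our lower bound follows the top-down view of Karchmer and Wigderson \cite{KW}. The underlying search problem is a constant-width relative of the fork game \cite{GS}. We analyse it by round elimination \cite{MNSW,SV}, using a strong data processing inequality in the style of \cite{AhG}. From \cite{Kup21} we borrow three ideas: accepting all words with an overly large letter, superposing consecutive steps of a computation, and playing on integer heights. Totally ordered state sets were studied on the circuit side in \cite{BLMS}.

\subsection*{Notations and prerequisites}

We write $[i,j]$ for $\{i,\dots,j\}$ and $\Z_r$ for the integers modulo $r$. The positions of a word $u$ are $1,\dots,|u|$, and $u[i]$ is its $i$-th letter. Entropy $\Ent$, mutual information $\Inf$ and divergence $\KL$ are taken with natural logarithms. We use their standard properties \cite{CT}, and standard facts on automata and logic \cite{DG}.

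\section{Positive logic and monotone circuits}

\subsection{Positive first-order logic}

An \emph{ordered alphabet} is a finite set $A$ with a partial order $\leq$. Words of equal length are compared letter by letter. A language $L$ is \emph{monotone} if $u\in L$ and $u\leq v$ imply $v\in L$. A \emph{powerset alphabet} is a set $\mathcal P(P)$ ordered by inclusion, where $P$ is a finite set of predicates. The case of one predicate is $\B=\{0,1\}$ with $0<1$.

The formulas of $\FOp$ are built with $\vee,\wedge,\exists,\forall$ from the truth constants and the atoms $x\leq y$, $x<y$ and $\cl a(x)$. The last one says that the letter at $x$ is at least $a$. Such formulas define monotone languages, and adding negation gives the usual logic FO. Since the negation of an order atom is an order atom, $\FOp$ can use any first-order property of positions that does not mention letters.

The logic $\FOarb$ extends $\FOp$ with all \emph{numerical predicates}, that is, relations on positions that may depend on the length of the word but not on its letters. The fragments of FO and $\FOp$ with two reusable variables are $\FOt$ and $\FOtp$. Adding the successor relation to $\FOt$ gives $\FOts$.

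In each round of the \emph{positive game} on $(u,v)$, Spoiler picks a position in one word and Duplicator answers in the other. Duplicator loses unless the chosen positions are ordered in the same way in both words, and each chosen pair $(x,y)$ satisfies $u[x]\leq v[y]$.

\begin{theorem}[\cite{Stol,Kup21}]\label{thm:EF}
A language $L$ is $\FOp$-definable if and only if, for some $k$, Spoiler wins the $k$-round positive game on all pairs $(u,v)$ with $u\in L$ and $v\notin L$.
\end{theorem}

\subsection{Monotone circuits}

A \emph{monotone circuit} on $A^n$ has AND and OR gates of unbounded fan-in. Its inputs are constants and atoms $\cl a(i)$ with $i\in[1,n]$. On $\B$, this is the usual notion. The \emph{size} is the number of nodes, inputs included, and the \emph{depth} is the largest number of gates on a path. \emph{Monotone $\AC$} consists of the languages with monotone circuits of constant depth and polynomial size. It contains $\FOarb$, since quantifiers unfold into gates and numerical predicates into constants.

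\begin{definition}
A monotone language $L\subseteq A^*$ is \emph{maximally hard} if there are $c>0$ and $n_0$ such that, for all $n\geq n_0$ and $d\geq2$, every monotone circuit of depth at most $d$ for $L\cap A^n$ has size at least $2^{cn^{1/(d-1)}}$.
\end{definition}

Such a language is outside monotone $\AC$, hence outside $\FOarb$. The name is justified by a classical divide-and-conquer construction.

\begin{lemma}\label{lem:upper}
Let $L$ be monotone and regular. For all $n,d\geq 2$, the set $L\cap A^n$ has a monotone circuit of depth at most $d$ and size $O(n)\cdot2^{O(n^{1/(d-1)})}$, with constants depending only on $L$.
\end{lemma}
\begin{proof}
Fix an automaton for $L$. For an interval $I$ and states $s,t$, let $R_{I,s,t}$ say that some word below the input factor on $I$ leads from $s$ to $t$. Let $m=\lceil n^{1/(d-1)}\rceil$. At level $k\geq1$, cut $[1,n]$ into intervals of length $m^k$, the last one possibly shorter. Stop at the first level with a single interval. This gives at most $d-1$ levels and $O(n)$ intervals.

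Each $R_{I,s,t}$ is a monotone function of $O(m)$ values of the previous level, or of $O(m)$ atoms at level $1$. As $L$ is monotone, membership in $L$ is likewise such a function at the last level. All these functions have monotone DNFs and CNFs of size $2^{O(m)}$. Use DNFs at odd levels and CNFs at even levels, and merge adjacent layers of the same kind.
\end{proof}

\section{Syntax versus semantics}\label{sec:ce}

Our main result is the following.

\begin{theorem}\label{thm:ce}
There is a monotone language over $\B$ that is definable in $\FOts$ and maximally hard. In particular, it is not definable in $\FOarb$.
\end{theorem}

We first state a criterion for maximal hardness. We then meet it with a language $F$ on a large powerset alphabet, and encode $F$ in binary. The criterion is proved last.

\subsection{A criterion for hardness}

Let $r\geq7$ and $p,q\in\Z_r$. We say that $p$ is \emph{low} for $q$ if $p-q\in\{0,1\}$, and \emph{high} for $q$ if $p-q=3$. A pair $(p,p')$ \emph{fits} $(q,q')$ in the following three cases:
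\begin{itemize}
\item $p$ is low for $q$, and $p'$ is low for $q'$;
\item $p$ is high for $q$, and $p'$ is high for $q'$;
\item $p$ is high for $q$, and $p'$ is low for $q'$.
\end{itemize}
Sequences $a,c\in\Z_r^n$ are always extended by
\[a_0=c_0=0,\qquad a_{n+1}=0,\qquad c_{n+1}=-3.\]
An index $i\in[0,n]$ is a \emph{conflict} of $(a,c)$ if $(a_i,a_{i+1})$ does not fit $(c_i,c_{i+1})$. Since $a$ starts low and ends high, there is always a conflict. The next lemma reflects the difficulty of locating one.

\begin{lemma}\label{lem:crit}
Let $L\subseteq A^*$ be monotone, $r\geq7$, $\lambda\geq1$ and $z\in A$. Let $\alpha,\beta:\Z_r^2\to A^\lambda$ satisfy the following.
\begin{enumerate}
\item If $(p,p')$ fits $(q,q')$, then $\alpha(p,p')\leq\beta(q,q')$.
\item For all $n\geq1$, $a,c\in\Z_r^n$ and $0\leq k<\lambda$,
\begin{align*}
\alpha(a_0,a_1)\cdots\alpha(a_n,a_{n+1})\,z^k&\in L,\\
\beta(c_0,c_1)\cdots\beta(c_n,c_{n+1})\,z^k&\notin L.
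\end{align*}
\end{enumerate}
Then $L$ is maximally hard.
\end{lemma}

The proof is in Section~\ref{sec:crit}.

\subsection{A counter-example language}

Take $r=7$, and call $D_q=\{q,q+1,q+3\}$ a \emph{line}. Each nonzero element of $\Z_7$ is a difference of two elements of $\{0,1,3\}$ in exactly one way. So two distinct points lie on exactly one line: this is the Fano plane.

Our alphabet is $\mathcal P(\Z_7\times\Z_7)$. For a letter $e$ and a set $s\subseteq\Z_7$, let
\[e(s)=\{p'\mid (p,p')\in e\text{ for some }p\in s\},\]
and let $\ran(e)=e(\Z_7)$. We attach to $e$ two sets $\lo(e)\subseteq\hi(e)$.
\begin{itemize}
\item If $|\ran(e)|\leq1$, then $\lo(e)=\emptyset$ and $\hi(e)=\ran(e)$.
\item If $|\ran(e)|\geq2$ and $\ran(e)\subseteq D_q$, then $\lo(e)=\{q,q+1\}$ and $\hi(e)=\Z_7$.
\item Otherwise, $\lo(e)=\hi(e)=\Z_7$.
\end{itemize}
Consider the automaton whose states are the subsets of $\Z_7$, with transitions
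\[s\cdot e=\begin{cases}\lo(e)&\text{if }e(s)\subseteq\lo(e),\\ \hi(e)&\text{otherwise.}\end{cases}\]
It computes reachability, but rounds the reachable set up to one of two values. Indeed $e(s)\subseteq s\cdot e$, with equality if $|\ran(e)|\leq1$. We define
\[F=\{w\mid 0\in\{0\}\cdot w\}.\]

\begin{lemma}\label{lem:mono}
If $s\subseteq t$ and $e\subseteq f$, then $s\cdot e\subseteq t\cdot f$. Hence $F$ is monotone.
\end{lemma}
\begin{proof}
We have $e(s)\subseteq f(t)$. If $|\ran(e)|\leq1$, then $s\cdot e=e(s)\subseteq t\cdot f$. If $\ran(f)$ lies in no line, then $t\cdot f=\Z_7$. In the remaining case, both ranges have at least two points and lie in the same line. So $e$ and $f$ have the same sets $\lo$ and $\hi$, and the claim follows from $e(s)\subseteq f(t)$.
\end{proof}

Call a property of a position $x$ \emph{local} if it depends only on which positions exist within a fixed distance of $x$, and on their letters. Local properties are expressible in $\FOts$, by stepping from neighbour to neighbour with alternating variables.

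\begin{lemma}\label{lem:Fdef}
$F$ is definable in $\FOts$.
\end{lemma}
\begin{proof}
The empty word is in $F$. Let $w$ be nonempty. For $x>1$, put $s_x^-=\lo(w[x-1])$ and $s_x^+=\hi(w[x-1])$, and put $s_1^-=s_1^+=\{0\}$. The state before position $x$ is $s_x^-$ or $s_x^+$. Define two local properties:
\begin{align*}
\mathit{up}(x)&\iff s_x^-\cdot w[x]=\hi(w[x]),\\
\mathit{down}(x)&\iff s_x^+\cdot w[x]\neq\hi(w[x]).
\end{align*}
By Lemma~\ref{lem:mono}, the state after $x$ equals $\hi(w[x])$ if $\mathit{up}(x)$ holds, and differs from it if $\mathit{down}(x)$ holds. If neither holds, then $x>1$, and the state after $x$ is $\hi(w[x])$ exactly when the state before $x$ is $\hi(w[x-1])$.

Let $e$ be the last letter of $w$. As in the computation of a carry, the final state is $\hi(e)$ if and only if
\begin{equation}\label{eq:carry}
\exists x.\ \mathit{up}(x)\wedge\forall y.\,(y\leq x\vee\neg\mathit{down}(y)).
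\end{equation}
So $w\in F$ if and only if either $0\in\lo(e)$, or $0\in\hi(e)$ and \eqref{eq:carry} holds.
\end{proof}

\begin{lemma}\label{lem:Fhard}
$F$ is maximally hard.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:crit} with $r=7$, $\lambda=1$ and
\begin{align*}
\alpha_F(p,p')&=\{(p,p')\},\\
\beta_F(q,q')&=\{(p,p')\mid(p,p')\text{ fits }(q,q')\}.
\end{align*}
The first condition is immediate. On the word built from $a$, the successive states are $\{a_0\},\dots,\{a_{n+1}\}$, so this word is accepted. The letter $\beta_F(q,q')$ has range $D_{q'}$, and it sends every state included in $\{q,q+1\}$ to $\{q',q'+1\}$. So the word built from $c$ ends in state $\{-3,-2\}$ and is rejected.
\end{proof}

\subsection{A single predicate}

Let $P=\{p_1,\dots,p_k\}$ and $B=2k+3$. A letter $e\subseteq P$ with characteristic bits $e_1,\dots,e_k$ is encoded by the word of length $B$
\[\code(e)=110\,e_10\,e_20\cdots e_k0,\]
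and words are encoded letter by letter.

In a binary word, a \emph{block} is an occurrence of a factor of length $B$ that begins with $11$. Offsets in a block range from $0$ to $B-1$. The word is \emph{overloaded} if some block has a $1$ at an even offset other than $0$. It is \emph{framed} if every position followed by at least $B-1$ positions lies in a block. Both properties are $\FOp$-definable. For $L\subseteq\mathcal P(P)^*$, let $\bin L$ consist of the overloaded words, together with all words $\code(w)z$ where $w\in L$ and $|z|<B$.

\begin{lemma}\label{lem:bin}
Let $L$ be monotone. Then $\bin L$ is monotone. If $L$ is FO-definable, $\FOp$-definable or maximally hard, then $\bin L$ has the same property.
\end{lemma}
\begin{proof}
We claim that the framed, non-overloaded words are exactly the words $\code(w)z$ with $|z|<B$. In a word of the latter form, the blocks are exactly the codes of the letters of $w$, which gives one inclusion. For the other, suppose that two blocks start at $x<x'<x+B$. Then one of $x',x'+1$ has a nonzero even offset in the first block, so the word is overloaded. In a non-overloaded word the blocks are therefore disjoint, and each one is a code. If the word is also framed, they cover it from the left until fewer than $B$ positions remain.

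For monotonicity, note that a word above an overloaded word is overloaded. A word above $\code(w)z$ is framed, so it is either overloaded or of the form $\code(w')z'$ with $w\leq w'$.

For definability, let $\start(x)$ be the positive formula saying that a block starts at $x$. On words $\code(w)z$, its negation also has a positive form: either $x+B-1$ is not a position, or $\start(x-o)$ holds for some $o\in[1,B-1]$. Given a sentence $\varphi$ for $L$, relativize its quantifiers to block starts, and replace each atom $\cl e(x)$ by $\bigwedge_{p_j\in e}\cl1(x+2j+1)$. The result $\varphi'$ is positive if $\varphi$ is, and $\bin L$ is defined by
\[\text{overloaded}\vee(\text{framed}\wedge\varphi').\]

Finally, fixing some inputs in a circuit for $\bin L$ at length $n$ gives a circuit for $L$ at length $\lfloor n/B\rfloor$. This transfers maximal hardness, with a smaller constant.
\end{proof}

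\begin{proof}[Proof of Theorem~\ref{thm:ce}]
The language $\bin F$ is monotone and maximally hard by Lemmas~\ref{lem:mono}, \ref{lem:Fhard} and~\ref{lem:bin}. Being overloaded and being framed are quantifications of local properties. On words $\code(w)z$, the following properties of a position are local as well: starting a block, starting the last block, and starting a block that encodes a given letter or a position satisfying $\mathit{up}$ or $\mathit{down}$. So the definition in Lemma~\ref{lem:Fdef}, relativized to block starts, stays in $\FOts$.
\end{proof}

\begin{corollary}
With negations, $\bin F$ has polynomial-size circuits of depth $3$. Its polynomial-size monotone circuits need depth $(1-o(1))\log n/\log\log n$, and depth $(1+o(1))\log n/\log\log n$ suffices.
\end{corollary}
\begin{proof}
At a fixed length, a local property of a given position is a CNF of constant size. The above definition of $\bin F$ then unfolds into a disjunction of $O(n)$ CNFs of size $O(n)$. For monotone circuits, polynomial size forces $n^{1/(d-1)}=O(\log n)$, and this condition is sufficient by Lemma~\ref{lem:upper}.
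\end{proof}

\subsection{Proving the criterion}\label{sec:crit}

We walk down from the output of the circuit, keeping a set of sequences $a$ and a set of sequences $c$ whose conflicts all lie around one interval. Each gate divides the length of this interval by the logarithm of the circuit size, up to a constant. The argument exploits the two ways of being low, which act as a noise.

Fix $r\geq7$ and put $\varepsilon=1/(2r^2)$. The \emph{deficiency} of a random variable $x$ in $\Z_r^\ell$ is $\Delta(x)=\ell\ln r-\Ent(x)$.

\begin{lemma}\label{lem:noise}
If $\nu$ is uniform in $\{0,1\}^\ell$ and independent of $x$, then $\Delta(x-\nu)\leq(1-\varepsilon)\Delta(x)$.
\end{lemma}
\begin{proof}
Suppose first that $\ell=1$. Let $\mu$ and $\mu'$ be the laws of $x$ and $x-1$, so that $x-\nu$ has law $\bar\mu=(\mu+\mu')/2$. Let $\tau=\frac12\sum_i|\mu(i)-\mu(i+1)|$. Both $\mu$ and $\mu'$ are at total variation distance $\tau/2$ from $\bar\mu$. Pinsker's inequality gives
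\[\Delta(x)-\Delta(x-\nu)=\frac{\KL(\mu\|\bar\mu)+\KL(\mu'\|\bar\mu)}2\geq\frac{\tau^2}2.\]
Going once around the cycle shows that $\max\mu-\min\mu\leq\tau$. Using $\ln t\leq t-1$, we get
\[\Delta(x)\leq r\sum_i(\mu(i)-1/r)^2\leq r^2\tau^2.\]
These two inequalities prove the case $\ell=1$.

In general, let $y=x-\nu$. Then
\[\Ent(y_i\mid y_{<i})\geq\Ent(y_i\mid x_{<i},\nu_{<i})=\Ent(y_i\mid x_{<i}).\]
Applying the first case conditionally on $x_{<i}$ gives
\[\ln r-\Ent(y_i\mid y_{<i})\leq(1-\varepsilon)\big(\ln r-\Ent(x_i\mid x_{<i})\big),\]
and it remains to sum over $i$.
\end{proof}

\begin{definition}
A \emph{window} is a triple $(I,X,Y)$, with $I\subseteq[1,n]$ a nonempty interval and $X,Y\subseteq\Z_r^n$, such that for all $a\in X$ and $c\in Y$:
\begin{itemize}
\item $a_i$ is low for $c_i$ whenever $i<\min I$;
\item $a_i$ is high for $c_i$ whenever $i>\max I$.
\end{itemize}
The \emph{density} of $X$ in this window is the fraction of $\Z_r^I$ formed by the restrictions to $I$ of elements of $X$, and likewise for $Y$.
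\end{definition}

\begin{lemma}\label{lem:narrow}
Let $S\geq1$ and $m\geq32r^4\ln(S+1)$ be integers. Let $(I,X,Y)$ be a window with $|I|=m\ell$, where $X$ has density at least $1/2$ and $Y$ has density at least $1-\varepsilon$. Suppose that $X=X_1\cup\dots\cup X_S$. Then there are an index $t$ and a window $(J,X',Y')$ with $|J|=\ell$, where $X'\subseteq X_t$ has density at least $1-\varepsilon$ and $Y'\subseteq Y$ has density at least $1/2$.

The same holds with the roles of the two sets exchanged.
\end{lemma}
\begin{proof}
The map $(a,c)\mapsto(-c,-a)$ on $\Z_r^n\times\Z_r^n$ preserves $a-c$ and densities, so the second statement follows from the first.

Let $a$ be uniform in $\Z_r^I$. Let $M$ be the least $t$ such that $a$ is the restriction of an element of $X_t$, and $M=0$ if there is none. Let $b=a-\nu$, with $\nu$ uniform in $\{0,1\}^I$ and independent of $a$. Cut $I$ into $m$ consecutive intervals of length $\ell$, and write $a^j,b^j,\nu^j$ for the restrictions to the $j$-th one. Define
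\begin{align*}
W_j&=(b^1,\dots,b^{j-1},a^{j+1},\dots,a^m),\\
\delta_j&=\Inf(a^j;M\mid W_j),\\
\phi_j&=\Ent(M\mid b^1,\dots,b^j,a^{j+1},\dots,a^m).
\end{align*}

\noindent\textbf{Choosing the interval.}
Each of $a^j$ and $b^j$ is uniform and independent of $W_j$. So $\delta_j$ is the expected deficiency of $a^j$ conditioned on the value of $(M,W_j)$, and $\Inf(b^j;M\mid W_j)$ is the same quantity for $b^j$. As $\nu^j$ is independent of $(a^j,M,W_j)$, Lemma~\ref{lem:noise} applies under this conditioning and gives $\Inf(b^j;M\mid W_j)\leq(1-\varepsilon)\delta_j$. Therefore
\begin{align*}
\varepsilon\delta_j&\leq\Inf(a^j;M\mid W_j)-\Inf(b^j;M\mid W_j)\\
&=\Ent(M\mid W_j,b^j)-\Ent(M\mid W_j,a^j)=\phi_j-\phi_{j-1}.
\end{align*}
The sum of the right-hand sides is at most $\phi_m\leq\ln(S+1)$. Hence some $j$ satisfies
\[\delta_j\leq\frac{\ln(S+1)}{\varepsilon m}\leq\frac\varepsilon8.\]
Fix this $j$, and let $J$ be the $j$-th interval.
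\medskip

\noindent\textbf{Choosing the sets.}
Let $o\in\Z_r^{I\setminus J}$ be equal to $b_i$ on the left of $J$, and to $a_i-3$ on its right. It is uniform, and determined by $W_j$. Let $Y'$ be the set of elements of $Y$ that agree with $o$ on $I\setminus J$. Let $\sigma$ be the fraction of $\Z_r^J$ lying in the support of $a^j$ conditioned on the value of $(M,W_j)$. We bound the probabilities of three events.
\begin{itemize}
\item The event $M=0$ has probability at most $1/2$.
\item The conditional deficiency of $a^j$ is at least $\ln(1/\sigma)\geq1-\sigma$. So $1-\sigma$ has mean at most $\varepsilon/8$, and $\sigma<1-\varepsilon$ has probability at most $1/8$.
\item The density of $Y'$ on $J$ has mean equal to the density of $Y$ on $I$. So it is below $1/2$ with probability at most $2\varepsilon\leq1/49$.
\end{itemize}
Fix a value of $(M,W_j)$ of positive probability that avoids all three, and let $t=M$. Let $X'$ be the set of elements of $X_t$ that are low for $o$ at all positions of $I$ left of $J$, and high for $o$ at all positions of $I$ right of $J$. Then $(J,X',Y')$ is a window. Every outcome $a$ with the fixed value of $(M,W_j)$ is the restriction of an element of $X'$. So $X'$ has density at least $\sigma\geq1-\varepsilon$.
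\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Take a monotone circuit of size $S$ and depth at most $d$ for $L\cap A^N$, where $N\geq3\lambda$. Write $N=\lambda(n+1)+k$ with $0\leq k<\lambda$, so that $n\geq N/(3\lambda)$. Let $u(a)$ and $v(c)$ be the words of length $N$ in condition~2. By merging gates, we may assume that no gate has a child of its own kind. This increases neither size nor depth. Let $m=\lceil32r^4\ln(S+1)\rceil$.

Say that a node $g$ \emph{cuts} a window $(I,X,Y)$ if it accepts $u(a)$ for all $a\in X$, rejects $v(c)$ for all $c\in Y$, and one of the following holds.
\begin{enumerate}
\item[(i)] $g$ is an OR gate or an input, $X$ has density at least $1/2$, and $Y$ has density at least $1-\varepsilon$.
\item[(ii)] $g$ is an AND gate or an input, $Y$ has density at least $1/2$, and $X$ has density at least $1-\varepsilon$.
\end{enumerate}

\noindent\textbf{Nodes of depth at most $1$ cut no window.}
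Suppose that $g$ does, in case (i), and pick $a\in X$. Some input, either $g$ or a child of $g$, is true on $u(a)$ and false on $v(c)$ for all $c\in Y$. It is not a constant and does not read the padding $z^k$. So it reads a position in the factor $\alpha(a_i,a_{i+1})$ for some $i\in[0,n]$. By condition~1, this $i$ is a conflict of $(a,c)$ for every $c\in Y$.

Now prescribe the coordinates $c_h$ for $h\in\{i,i+1\}\cap I$. If $i<\max I$, choose them so that $a_h$ is low for $c_h$. Otherwise, choose them so that $a_h$ is high for $c_h$. The density of $Y$ exceeds $1-r^{-2}$, so some $c\in Y$ meets this prescription. By the definition of a window, $a_i$ and $a_{i+1}$ are then both low or both high, so $i$ is not a conflict. This is a contradiction. Case (ii) is the same, picking $c\in Y$ and prescribing coordinates of $a$.
\medskip

\noindent\textbf{Nodes of depth at most $h$ cut no window with $|I|=m^{h-1}$.}
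We use induction on $h\geq1$. By the above, it suffices to consider a gate $g$ and $h\geq2$. In case (i), let $g_1,g_2,\dots$ be the at most $S$ children of $g$, and let $X_t$ be the set of $a\in X$ such that $g_t$ accepts $u(a)$. These sets cover $X$, and every $g_t$ rejects $v(c)$ for all $c\in Y$. Lemma~\ref{lem:narrow} yields a window with $|J|=m^{h-2}$ that some $g_t$ cuts in case (ii). This contradicts the induction hypothesis. Case (ii) is dual.
\medskip

\noindent\textbf{Conclusion.}
Every nonempty interval $I\subseteq[1,n]$ carries a window where both sets have density $1$: outside $I$, set $a$ to $0$, and set $c$ to $0$ on the left and $-3$ on the right. The output node cuts this window. Hence $S\geq2$ and $n<m^{d-1}$. Since $S\geq2$ gives $m\leq66r^4\ln S$, we obtain
\[\ln S\geq\frac{n^{1/(d-1)}}{66r^4}\geq\frac{N^{1/(d-1)}}{198\lambda r^4}.\qedhere\]
\end{proof}

\section{Two variables without successor}\label{sec:two}

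The successor cannot be removed from Theorem~\ref{thm:ce}, by \cite{KM,IKM}. We show that without it, Lyndon's theorem even holds inside the two-variable fragment.

\begin{theorem}\label{thm:two}
On any ordered alphabet, a language is definable in $\FOtp$ if and only if it is monotone and definable in $\FOt$. This property is decidable for regular languages.
\end{theorem}

\subsection{Monomials and positive types}

A \emph{monomial} of degree $n$ is a language $A_0^*a_1A_1^*\cdots a_nA_n^*$ with $a_i\in A$ and $A_i\subseteq A$.

\begin{theorem}[\cite{TW}]\label{thm:TW}
Every language of $\FOt$ is a finite union of monomials, and $\FOt$-definability of regular languages is decidable.
\end{theorem}

Write $u\preceq_kv$ if every sentence of $\FOtp$ of quantifier rank at most $k$ that holds in $u$ also holds in $v$. Define $(u,i)\preceq_k(v,j)$ in the same way, using formulas with one free variable. This last relation implies $u[i]\leq v[j]$. Up to equivalence there are finitely many formulas of each rank, which gives the usual back-and-forth properties.

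\begin{lemma}\label{lem:bf}
Suppose $(u,i)\preceq_{k+1}(v,j)$. For each $i'>i$ there is $j'>j$ with $(u,i')\preceq_k(v,j')$, and for each $j'>j$ there is $i'>i$ with $(u,i')\preceq_k(v,j')$. The same holds towards the left. If $u\preceq_{k+1}v$, then each position of either word occurs in a pair with $(u,i')\preceq_k(v,j')$.
\end{lemma}
\begin{proof}
Given $i'$, let $\chi$ be the conjunction of the formulas of rank at most $k$ true at $(u,i')$. The formula $\exists y.\,x<y\wedge\chi(y)$ holds at $(u,i)$, hence at $(v,j)$, which provides $j'$. Given $j'$, let $\psi$ be the disjunction of the formulas of rank at most $k$ false at $(v,j')$. The formula $\forall y.\,y\leq x\vee\psi(y)$ fails at $(v,j)$, hence at $(u,i)$, which provides $i'$. For the other claims, reverse or drop the order atoms.
\end{proof}

\subsection{Aligning two monomials}

\begin{lemma}\label{lem:align}
Let $U,V$ be monomials of degrees $n,m$, and let $E=3(n+1)(m+1)$. If $u\preceq_{E+1}v$ for some $u\in U$ and $v\in V$, then $u'\leq v'$ for some $u'\in U$ and $v'\in V$.
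\end{lemma}
\begin{proof}
Fix a factorization of $u$ according to $U=A_0^*a_1\cdots a_nA_n^*$. The position matched with $a_i$ is called a \emph{marker}, and receives the step $i-1\to i$. The positions matched with $A_i^*$ receive the step $i\to i$. Do the same for $v$ and $V$.

Consider a position of $u$ with step $i\to i'$ and a position of $v$ with step $j\to j'$, at least one of them a marker. They determine an \emph{edge} $(i,j)\to(i',j')$ of the grid $[0,n]\times[0,m]$, which is horizontal, vertical or diagonal. The edge \emph{crosses column} $i'$ if $i'=i+1$, and \emph{crosses row} $j'$ if $j'=j+1$. We call first coordinates abscissas, and compare vertices componentwise.

Let $G_k$ be the set of edges determined by pairs of positions with $(u,x)\preceq_k(v,y)$. These sets decrease with $k$, and there are fewer than $E$ edges. So $G_k=G_{k+1}$ for some $k\leq E$, and we call this set $G$. Each edge of $G$ comes from a $\preceq_{k+1}$-related pair. Applying Lemma~\ref{lem:bf} to markers gives three properties.
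\begin{enumerate}
\item[(a)] Every row and every column is crossed by an edge of $G$.
\item[(b)] If an edge of $G$ ends at $(i,j)$ with $i<n$, then column $i+1$ is crossed by an edge of $G$ starting at a vertex $\geq(i,j)$.
\item[(c)] If an edge of $G$ starts at $(i,j)$, then each row $j'\in[1,j]$ is crossed by an edge of $G$ ending at a vertex $\leq(i,j)$.
\end{enumerate}

We build a path in $G$ from $(0,0)$ to $(n,m)$ by going up whenever possible. At the current vertex $(i,j)$ we maintain the following invariant, which is trivial at the origin:
\begin{quote}
every edge of $G$ crossing row $j+1$ starts at abscissa at least $i$.
\end{quote}
Suppose that $(i,j)\neq(n,m)$.

\emph{Case 1: an edge of $G$ starting at $(i,j)$ crosses row $j+1$.} Follow the vertical one if it is in $G$, and the diagonal one otherwise, reaching $(i',j+1)$. By the invariant and this choice, every edge of $G$ crossing row $j+1$ ends at abscissa at least $i'$. By (c), every edge of $G$ crossing row $j+2$ then starts at abscissa at least $i'$. The invariant is preserved.

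\emph{Case 2: there is no such edge.} Then every edge of $G$ crossing row $j+1$ starts at abscissa at least $i+1$. If $i=n$, then $j<m$, and this contradicts (a). So $i<n$. By (b), or by (a) at the origin, some edge of $G$ crosses column $i+1$ and starts at $(i,j')$ with $j'\geq j$. If $j'>j$, then (c) gives an edge of $G$ crossing row $j+1$ and ending at abscissa at most $i$, which is impossible. So the edge starts at $(i,j)$, and it is horizontal by the case assumption. Following it preserves the invariant.

The path thus reaches $(n,m)$. For each of its edges, choose a pair $(x,y)$ that determines it and satisfies $u[x]\leq v[y]$. Let $u'$ and $v'$ be the sequences of these letters $u[x]$ and $v[y]$, in the order of the path. Then $u'\leq v'$. The steps of the letters of $u'$ chain from $0$ to $n$, so $u'\in U$. Likewise $v'\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
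The ``only if'' direction is clear. Let $L$ be monotone and definable in $\FOt$. By Theorem~\ref{thm:TW}, both $L$ and its complement are finite unions of monomials, say of degree at most $n$. Let $k=3(n+1)^2+1$. If $u\preceq_kv$ with $u\in L$ and $v\notin L$, then Lemma~\ref{lem:align} gives $u'\leq v'$ with $u'\in L$ and $v'\notin L$, against monotonicity. So $L$ is upward closed for $\preceq_k$. It is therefore defined by the disjunction, over $u\in L$, of the conjunction of all sentences of $\FOtp$ of rank at most $k$ true in $u$. This formula is finite up to equivalence.

Decidability follows from Theorem~\ref{thm:TW} and the decidability of monotonicity \cite{Kup21}.
\end{proof}

\section{Undecidability over a single predicate}\label{sec:undec}

We finally show that the two extremes of the scale cannot be told apart effectively.

\begin{theorem}\label{thm:undec}
Consider automata recognizing monotone FO-definable languages over $\B$. No algorithm halts on all such automata, accepts when the language is $\FOp$-definable, and rejects when it is maximally hard.
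\end{theorem}

\begin{corollary}
Fix an ordered alphabet $A$. If no two distinct letters are comparable, then $\FOp$-definability of regular languages over $A$ is decidable. Otherwise it is undecidable, and so are $\FOarb$-definability and membership in monotone $\AC$.
\end{corollary}
\begin{proof}
In the first case $\FOp$ coincides with FO \cite{Kup21}, for which definability is decidable \cite{DG}. Otherwise take $a<b$, and let $\pi:A^*\to\B^*$ send the letters $\geq b$ to $1$ and the other letters to $0$. If $L$ is $\FOp$-definable, then so is $\pi^{-1}(L)$. If $L$ is maximally hard, then so is $\pi^{-1}(L)$, as one sees by restricting circuits to $\{a,b\}^n$. Deciding any of the three properties would thus contradict Theorem~\ref{thm:undec}.
\end{proof}

\subsection{Proof sketch}

We reduce from the domino problem. Given a set of tiles $T$, we modify $F$ so that each point of $\Z_7$ used at a position must come with a horizontal band of tiles. The band of the high point of a line must lie above the bands of its low points.

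A periodic tiling provides bands indexed by a cycle $\Z_r$, and Lemma~\ref{lem:crit} still applies. If there is no tiling, bands have bounded heights, and these heights distinguish low points from high ones. Spoiler can then locate a conflict in a bounded number of rounds.

\subsection{The domino problem}

A \emph{tile set} $T$ is a finite set of unit squares with coloured sides. In a tiling, adjacent tiles must have the same colour on their common side. A tiling of $\Z^2$ is \emph{periodic} if it has both a horizontal and a vertical period.

\begin{theorem}[\cite{GK}]\label{thm:GK}
The tile sets that do not tile $\Z^2$ and the tile sets that have a periodic tiling are recursively inseparable.
\end{theorem}

A \emph{stack} is a correctly tiled column $\sigma=(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ of four tiles, listed from the bottom. A \emph{band} is a nonempty sequence of stacks in which each stack matches the next one horizontally, and the last one matches the first.

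\subsection{The language $L_T$}

We use the powerset alphabet with the following predicates: two symbols $\#$ and $\square$, the pairs $(p,p')\in\Z_7^2$, and the pairs $(p,\sigma)$ where $p\in\Z_7$ and $\sigma$ is a stack. A letter containing $(p,\sigma)$ \emph{carries $\sigma$ on track $p$}. A letter is \emph{illegal} in each of the following cases:
\begin{itemize}
\item it contains both $\#$ and $\square$;
\item it carries two different stacks on the same track;
\item it carries $\sigma$ on some track $p$ and $\sigma'$ on track $p+k$, where $k\in\{2,3\}$ and $\sigma'_0\neq\sigma_k$.
\end{itemize}
A letter above an illegal letter is illegal.

A word is \emph{well formed} if each of its letters is legal and contains $\#$ or $\square$. It then factors uniquely as $z_1f_1\cdots z_nf_nz$, where $f_1,\dots,f_n$ are its letters containing $\#$. Track $p$ is \emph{valid} in $z_i$ if every letter of $z_i$ carries a stack on it, and these stacks form a band. The \emph{trace} of the word is $e_1\cdots e_n$, where
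\[e_i=\{(p,p')\in f_i\cap\Z_7^2\mid\text{track $p'$ is valid in }z_i\}.\]
Let $L_T$ consist of the words with an illegal letter, together with the well-formed words whose trace is in $F$.

\begin{lemma}\label{lem:LT}
$L_T$ is monotone, and an FO sentence defining it can be computed from $T$.
\end{lemma}
\begin{proof}
Let $u\leq v$, where $u$ is well formed and $v$ has no illegal letter. Then $v$ is well formed, with $\#$ at the same positions, and valid tracks of $u$ remain valid in $v$. So the trace of $u$ is below that of $v$, and monotonicity follows from that of $F$.

The condition $(p,p')\in e_i$ is a first-order property of the position of $f_i$. It therefore suffices to relativize a sentence for $F$ to the positions containing $\#$.
\end{proof}

\subsection{Periodic tiling $\implies$ $L_T$ maximally hard}\label{sec:per}

Take a tiling with horizontal period $\ell$ and vertical period $r$, where $r$ is a multiple of $7$. For $x\in[1,\ell]$ and $h\in\Z_r$, let $\sigma(x,h)$ be the stack in column $x$ and rows $h,\dots,h+3$. Write $\bar h$ for the residue of $h$ modulo $7$. We define words $\alpha(p,p')$ and $\beta(q,q')$ of length $\lambda=\ell+1$. For $x\leq\ell$, their $x$-th letters are respectively
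\begin{gather*}
\{\square,(\bar p',\sigma(x,p'))\},\\
\{\square\}\cup\{(\bar h,\sigma(x,h))\mid h\in\{q',q'+1,q'+3\}\}.
\end{gather*}
Their last letters are $\{\#\}\cup\alpha_F(\bar p,\bar p')$ and $\{\#\}\cup\beta_F(\bar q,\bar q')$, with the notation of Lemma~\ref{lem:Fhard}.

These letters are legal. Indeed, in a line $D_q$, the only ordered pairs of points with difference $2$ or $3$ are $(q+1,q+3)$ and $(q,q+3)$, and the corresponding stacks overlap as required.

If $(p,p')$ fits $(q,q')$ in $\Z_r$, then the residues fit in $\Z_7$, and $p'\in\{q',q'+1,q'+3\}$. Hence $\alpha(p,p')\leq\beta(q,q')$. With the padding letter $\{\square\}$, the words in condition~2 of Lemma~\ref{lem:crit} are well formed, and every track they use is valid. Their traces are the words of Lemma~\ref{lem:Fhard} for the sequences of residues. So condition~2 holds, and $L_T$ is maximally hard.

\subsection{No tiling $\implies$ $L_T$ $\FOp$-definable}\label{sec:none}

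Suppose that $T$ does not tile $\Z^2$. By compactness, there is an $N$ such that $T$ does not tile the $N\times N$ square. The \emph{base} of a band is the row of $N$ tiles obtained by repeating its bottom row periodically and keeping the first $N$ tiles. The \emph{height} of the band is the largest height of a tiled rectangle of width $N$ whose top row is this base. It lies in $[1,N]$.

Suppose that tracks $p$ and $p+k$ are both valid in a factor $z_i$ of a well-formed word, with $k\in\{2,3\}$. By legality, the bottom row of the second band is row $k$ of the first. A rectangle ending with the first base can thus be extended by $k$ rows into one ending with the second base. So the second band has strictly greater height.

This suggests the following finite ordered alphabet $A_N$. Its letters are the pairs $(e,\eta)$, with $e\subseteq\Z_7^2$ and $\eta:\ran(e)\to[1,N]$, such that
\begin{equation}\label{eq:height}
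\eta(p)<\eta(p+k)\ \text{ if }p,p+k\in\ran(e),\ k\in\{2,3\}.
\end{equation}
We put $(e,\eta)\leq(f,\theta)$ if $e\subseteq f$ and $\theta$ extends $\eta$. Let $F_N\subseteq A_N^*$ be the set of words whose first components form a word of $F$.

\begin{lemma}\label{lem:FN}
$F_N$ is $\FOp$-definable.
\end{lemma}

We prove this in Section~\ref{sec:game}, and first use it to conclude. Let $\varphi$ be an $\FOp$ sentence for $F_N$. Annotating the trace of a well-formed word with the heights of its bands gives a word over $A_N$, which we interpret positively in the original word.

Let $x$ be the position of $f_i$. On well-formed words, the property ``track $p$ is valid in $z_i$ and its band has height $h$'' is expressed in $\FOp$ by the existence of $y<x$ such that:
\begin{itemize}
\item $y$ is the first position or $y-1$ contains $\#$, and all positions of $[y,x-1]$ contain $\square$;
\item any two consecutive positions of $[y,x-1]$ carry matching stacks on track $p$, and so do $x-1$ and $y$;
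\item the first $\min(N,x-y)$ positions from $y$ carry, on track $p$, one of the finitely many sequences of stacks giving a base of height $h$.
\end{itemize}
No negation is needed, because a legal letter carries at most one stack per track.

Replace each atom $\cl{(e,\eta)}(x)$ of $\varphi$ by the conjunction, over $(p,p')\in e$, of ``the letter at $x$ contains $(p,p')$, and track $p'$ is valid with height $\eta(p')$''. Relativize the quantifiers as $\exists x.\,\#(x)\wedge\cdots$ and $\forall x.\,\square(x)\vee\cdots$, and call the result $\varphi'$. Then $L_T$ is defined by the positive sentence
\[(\exists x.\ \mathit{illegal}(x))\vee\big((\forall x.\ \#(x)\vee\square(x))\wedge\varphi'\big).\]

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By Lemma~\ref{lem:LT} and the construction of Lemma~\ref{lem:bin}, the language $\bin{L_T}$ is monotone and FO-definable, and an automaton for it can be computed from $T$. By Sections~\ref{sec:per} and~\ref{sec:none} and Lemma~\ref{lem:bin}, it is maximally hard if $T$ has a periodic tiling, and $\FOp$-definable if $T$ has no tiling. An algorithm as in the statement would contradict Theorem~\ref{thm:GK}.
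\end{proof}

\subsection{Winning the game on heights}\label{sec:game}

The following argument is a variant of the integer game of \cite{Kup21}.

\begin{proof}[Proof of Lemma~\ref{lem:FN}]
Let $u\in F_N$ and $v\notin F_N$. By Theorem~\ref{thm:EF}, it suffices to show that Spoiler wins on $(u,v)$ in $2N+6$ rounds. Let $s_x$ and $t_y$ be the states of the automaton of $F$ after position $x$ of $u$ and position $y$ of $v$, with $s_0=t_0=\{0\}$. Call a pair $(x,y)$ \emph{good} if $s_x\subseteq t_y$, and \emph{bad} otherwise.

To a position with letter $(e,\eta)$, followed by state $s$, we give the value
\[\val=\begin{cases}0&\text{if }s=\emptyset,\\ N+1&\text{if }s=\Z_7,\\ \max\{\eta(p)\mid p\in s\cap\ran(e)\}&\text{otherwise.}\end{cases}\]
In the last case, either $s=\ran(e)$ is a singleton, or $s=\{q,q+1\}$ and $\ran(e)$ has at least two points in $D_q$. So the maximum is over a nonempty set.
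\medskip

\noindent\textbf{Values decide goodness.}
Let $u[x]=(e,\eta)$ and $v[y]=(f,\theta)$, with $u[x]\leq v[y]$. We claim that $(x,y)$ is good if and only if $\val(x)\leq\val(y)$.

If $s_x\subseteq t_y$, the inequality holds because $\theta$ extends $\eta$. Suppose that $s_x\not\subseteq t_y$, so that $s_x\neq\emptyset$ and $t_y\neq\Z_7$. If $s_x=\Z_7$ or $t_y=\emptyset$, then $\val(x)>\val(y)$. Otherwise, $t_y$ is not a singleton, since that would give $s_x\subseteq\ran(e)\subseteq\ran(f)=t_y$. So $t_y=\{q,q+1\}$ and $\ran(e)\subseteq\ran(f)\subseteq D_q$. If $\ran(e)$ had at least two points, we would get $s_x=t_y$. Hence $s_x=\ran(e)=\{q+3\}$, and $\val(x)=\theta(q+3)>\val(y)$ by \eqref{eq:height}.
\medskip

\noindent\textbf{Spoiler's strategy.}
The word $v$ is nonempty, and Spoiler plays its last position. Duplicator must answer with the last position of $u$, or lose in the next round. This pair is bad, as $u$ is accepted and $v$ is not. The virtual pair $(0,0)$ is good.

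From now on, Spoiler maintains a good pair $(x,y)$ and a bad pair $(x',y')$ with $x<x'$ and $y<y'$. He plays strictly between them, which forces Duplicator to do the same. Let $k$ be the largest value occurring in these two open intervals.
\begin{itemize}
\item If $k$ occurs in the interval of $v$, Spoiler plays its last occurrence there. The answer has value at most $k$, so the new pair is good and replaces $(x,y)$. Now $k$ no longer occurs in the interval of $v$.
\item Otherwise, Spoiler plays the first occurrence of $k$ in the interval of $u$. The answer has value less than $k$, so the new pair is bad and replaces $(x',y')$. Now $k$ occurs in neither interval.
\end{itemize}
The largest value decreases at least once every two rounds. So if Duplicator keeps answering, both intervals are empty after at most $2(N+2)$ such rounds. Then $x'=x+1$, $y'=y+1$, $s_x\subseteq t_y$ and $u[x']\leq v[y']$. By Lemma~\ref{lem:mono}, the pair $(x',y')$ is good, a contradiction.
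\end{proof}

\subsection*{Conclusion}

With two variables and no successor, monotone languages can be defined positively. With the successor, a single predicate already gives the largest monotone lower bound that a regular language can have, and over a single predicate this behaviour cannot be effectively separated from $\FOp$-definability.

Two questions remain unanswered here. We do not know whether membership in the positive fragment of $\FOts$ is decidable. We also do not know whether every regular language in monotone $\AC$ is definable in $\FOp$ with modular predicates, which would be the positive counterpart of the main characterization in \cite{BCST}.

\end{document}
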